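\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A parity law for isolated circular orders:\\ closed surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A {\em circular order} on a group is a cyclic arrangement of its elements that is
preserved by left-multiplication. A countable group carries one exactly when it acts
faithfully on the circle by orientation-preserving homeomorphisms. The circular orders
of such a group form a compact, metrizable, totally disconnected space, and the basic
question about this space is whether it has {\em isolated} points, that is, orders
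determined by the positions of finitely many triples.

For free groups the answer is known. Disproving a conjecture of Baik and Samperton
\cite{BS}, Mann and Rivas \cite{MR} found isolated circular orders on $F_n$ for even
$n$. Malicet, Mann, Rivas and Triestino \cite{MMRT} then showed that there are none for
odd $n$. Both works rest on the ping-pong dynamics of a free basis.

For closed hyperbolic surfaces, the closest results point towards flexibility. Alonso,
Brum and Rivas \cite{ABR} proved that their groups have no isolated {\em left}-orderings.
In the orientable case, Mann and Wolff \cite{MW} proved that an action on the circle
which is isolated in the character space is semiconjugate to a finite lift of a Fuchsian
action. Neither theorem decides the question for circular orders. An isolated circular
order only provides an action that is {\em locally rigid}, meaning that all nearby
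actions are semiconjugate to it, and this is weaker than the hypothesis of \cite{MW}.
To our knowledge, the question has remained open for every closed hyperbolic surface.
We settle it for all of them.

\vspace{0.35cm}

\noindent{\bf Main Theorem.} {\em Let $\Sigma$ be a closed surface with
$\chi(\Sigma)<0$. Then $\pi_1(\Sigma)$ admits an isolated circular order if and only if
$\chi(\Sigma)$ is odd. In particular, if $\Sigma$ is orientable, the space of circular
orders of $\pi_1(\Sigma)$ is a Cantor set.}

\vspace{0.35cm}

Since $\chi(F_n)=1-n$, the same law thus governs surfaces with and without boundary.
As a byproduct, every closed orientable surface group of genus at least $2$ has a
locally rigid action of Euler number zero (see \S\ref{comments}). Hence the theorem of
Mann and Wolff does not extend to locally rigid actions.

Our starting point is the work of Navas \cite{Na} on the central extensions
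$\langle a,b: ba^nb=a\rangle$ of the Hecke groups. He proves that the semigroup
$\langle a,b\rangle^+$ is the positive cone of a left-ordering, extending a result of
Dubrovina and Dubrovin \cite{DD} for $B_3$. His method has two independent halves. A
normal form, in which the exponent of a central element decides the sign, shows that
every nontrivial element is positive or negative. An action on the circle, lifted to
the line, shows that no positive word is trivial. In \S\ref{odd} we adjoin a square
root to a peripheral element and check that both halves survive. This yields a finitely
generated positive cone on $\pi_1(\Sigma)\times\Z$ whenever $\chi(\Sigma)$ is odd.

The converse takes two steps. We first show that every isolated order looks like these
examples: it comes from a minimal action by opening a single orbit of parabolic points
(\S\ref{shape}). By bending this action along suitable lines of the hyperbolic plane
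(\S\ref{walls}), we prove that the group, run through in its circular order, traces a
continuous closed curve in the Poincar\'e disk (\S\ref{curve}). This curve defines a
vector field on a circle bundle over $\Sigma$ that vanishes along exactly one circle.
The second step is a cobordism argument showing that the number of such circles has
the parity of $\chi(\Sigma)$ (\S\ref{count}).


\section{Circular orders and central extensions}
\label{lift}

All actions on the line or the circle will preserve orientation, and an {\em ordering}
will be a left-invariant total order. We refer to \cite{DNR,Gh} for background. An
ordering is isolated if it is the only one for which a certain finite set of elements
is positive. This holds when its positive cone is finitely generated as a semigroup.
We will use three facts.

\vspace{0.1cm}

\noindent -- The restriction of an isolated ordering to a convex subgroup is isolated,
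because it can be replaced by any other ordering of that subgroup.

\vspace{0.1cm}

\noindent -- Non-Abelian free groups of any rank \cite{Ri} and fundamental groups of
closed hyperbolic surfaces \cite{ABR} have no isolated orderings.

\vspace{0.1cm}

\noindent -- If a left-orderable group acts on $\R$ and $y\in\R$, then each ordering of
the stabilizer of $y$ extends to an ordering of the group in which $g$ is positive
whenever $gy>y$. We say that such an ordering is {\em based at $y$}.

\vspace{0.1cm}

Next we recall a classical correspondence \cite{Zh}. Let $(G,\prec)$ be an ordered
group with a positive central element $z$ that is {\em cofinal}, that is, every element
lies between two powers of $z$. Each element of $\Gamma=G/\langle z\rangle$ has a unique
lift in $[id,z[$, and the order of these lifts defines a circular order $\omega$ on
$\Gamma$. Every circular order arises in this way. Namely, one takes for $G$ the set
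$G_\omega=\Gamma\times\Z$ with product
$$(g,m)(h,n)=\big(gh,\ m+n+e_\omega(g,h)\big),$$
where the carry $e_\omega(g,h)\in\{0,1\}$ depends only on the restriction of $\omega$ to
$\{id,g,gh\}$. The positive elements are the nontrivial pairs $(g,n)$ with $n\geq0$,
and $z=(id,1)$. The following lemma is essentially known ({\em cf.} \cite{MR,MMRT}).

\begin{lem}\label{transfer}
{\em If $\Gamma$ is finitely presented, then $\omega$ is isolated if and only if the
ordering $\prec$ of $G_\omega$ is isolated.}
\end{lem}

\noindent{\bf Proof.} The group $G_\omega$ has a finite presentation on $z$ and the
elements $(s,0)$, where $s$ runs over generators of $\Gamma$. The value of a word in
these depends on finitely many values of $\omega$. Hence, for $\omega'$ close to
$\omega$, matching generators gives an isomorphism of extensions
$G_\omega\to G_{\omega'}$ that preserves the signs of a prescribed finite set. If
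$\prec$ is isolated, this isomorphism preserves the orderings, so $\omega'=\omega$.

Conversely, let $\prec'$ be an ordering of $G_\omega$ close to $\prec$. The generators
$(s,0)$ still lie in $[id,z[$, and $z$ is central, so $z$ is cofinal for $\prec'$. The
induced circular order is close to $\omega$, hence equal to it if $\omega$ is isolated.
The two systems of lifts in $[id,z[$ then have the same carries, so they differ by a
homomorphism $\Gamma\to\langle z\rangle$. This homomorphism is trivial on the
generators, and therefore $\prec'$ coincides with $\prec$. $\hfill\square$


\section{A finitely generated cone when $\chi$ is odd}
\label{odd}

We will pass twice to a subgroup of finite index. Su \cite{Su1,Su2} used such subgroups
to obtain finitely generated cones on $F_n\times\Z$ for even $n$; in particular, the
existence of such a cone on the group $A$ below is due to her. We include a proof of
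the statement that we need.

\begin{lem}\label{index}
{\em Let $G$ be an ordered group whose positive cone $P$ is finitely generated and has
a least element $b$. If $H$ is a subgroup of finite index $d$ with
$G=H\langle b\rangle$, then $P\cap H$ is finitely generated, with least element $b^d$.}
\end{lem}

\noindent{\bf Proof.} We have $b^d\in H$, and each $g\in G$ is uniquely of the form
$hb^i$ with $h\in H$ and $0\leq i<d$. Put $\lfloor g\rfloor=h$. Since
$h,hb,\ldots,hb^d$ are consecutive, $\lfloor g\rfloor$ is the largest element of $H$ not
exceeding $g$. For a generator $s$ of $P$ we get
$\lfloor g\rfloor^{-1}\lfloor gs\rfloor=\lfloor b^is\rfloor\succeq id$. Applying this to
the prefixes of a positive word, we see that the nontrivial elements among the finitely
many $\lfloor b^is\rfloor$ generate $P\cap H$. $\hfill\square$

\vspace{0.4cm}

By \cite{DD,Na}, the semigroup $\langle a,b\rangle^+$ is a positive cone of
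$B_3=\langle a,b: ba^2b=a\rangle$, where $a=\sigma_1\sigma_2$ and $b=\sigma_2^{-1}$.
Lifting the projective action of $\mathrm{PSL}(2,\Z)$ gives an action of $B_3$ on $\R$
in which $a$ is the translation by $1/3$ and the central element $z=a^3$ is the
translation by $1$. The element $b$ fixes the integers, moves all other points to the
left, and generates the stabilizer of $0$. A positive word containing $a$ moves $0$ to
the right. Thus the positive elements are the $b^n$ with $n>0$ and the $g$ with $g0>0$,
and the least one is $b$.

The commutator subgroup of $B_3$ is the group of the fiber of the trefoil knot. It has
a free basis $u,v$ whose commutator is the longitude $b^6z$. Put
$$A=\langle u,v\rangle\times\langle z\rangle,\qquad w=b^6,\qquad B=\langle w,z\rangle,$$
$$A^+=\{f\in A: f0>0\},\qquad A^\circ=\{f\in A: 0<f0<1\}.$$
The group $A$ is the kernel of the exponent sum in $\sigma_1,\sigma_2$ modulo $6$, so
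$B_3=A\langle b\rangle$. By Lemma \ref{index}, the positive cone of $A$ is generated by
$w$ and a finite set $S\subset A^+$. Observe that
$A\setminus B=\langle z\rangle A^\circ$. Moreover, $A^\circ$ is preserved by
multiplication by $w^{\pm1}$ on either side, and by the map $f\mapsto zf^{-1}$.

We now adjoin a square root $c$ of $wz=[u,v]$ that commutes with $z$:
$$G_1=A*_B\langle c,z\rangle=\big\langle u,v,c: c^2=[u,v]\big\rangle\times\langle z\rangle.$$
The first factor on the right is the group of the closed surface with $\chi=-1$.
Notice that $c$ commutes with $w$.\footnote{Ito \cite{It} builds isolated orderings on
amalgams over subgroups that have a largest element below any given element. This
hypothesis fails for $B$.} Let $P$ be the semigroup generated by the finite set
$$\{w,c\}\cup c^{-1}S.$$

\begin{prop}
{\em Every nontrivial element of $G_1$ belongs to $P\cup P^{-1}$.}
\end{prop}

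\noindent{\bf Proof.} Since $s=c(c^{-1}s)$, the semigroup $P$ contains the positive
cone of $A$. An element of $A^+$ has the form $w^jsf$ with $j\geq0$, $s\in S$ and
$f\succeq id$ in $A$. As $c^{-1}w^jsf=w^j(c^{-1}s)f$, we also have $c^{-1}A^+\subset P$.

The claim is clear for elements of $B$. The other elements of $\langle c,z\rangle$ are
of the form $g=c^{-1}w^jz^\ell$. If $\ell\geq1$, then $g\in c^{-1}A^+$. If $\ell\leq0$,
then $g^{-1}=c^{-1}w^{1-j}z^{1-\ell}\in c^{-1}A^+$.

Any remaining element is an alternating product of elements of $A\setminus B$ and of
$cB=c^{-1}B$. Absorbing the powers of $w$ and collecting those of $z$, we can write it
as
$$g=z^\ell\,c^{-\varepsilon}f_1\,c^{-1}f_2\cdots c^{-1}f_m\,c^{\varepsilon'},
\qquad m\geq1,\quad f_i\in A^\circ,\quad \varepsilon,\varepsilon'\in\{0,1\}.$$
If $\ell\geq0$, this lies in $P$. If $\ell<0$, the relation $c=c^{-1}wz$ gives
$$g^{-1}=z^{-\ell-1}\,c^{-\varepsilon'}(zf_m^{-1})\,c^{-1}(wzf_{m-1}^{-1})\cdots
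c^{-1}(wzf_1^{-1})\,c^{\varepsilon}.$$
The factors in parentheses belong to $A^\circ$, so $g^{-1}\in P$. $\hfill\square$

\begin{prop}\label{action}
{\em The semigroup $P$ does not contain the identity. It is therefore a positive cone,
for which $z$ is cofinal and $w$ is the least positive element.}
\end{prop}

\noindent{\bf Proof.} Blow up the $A$-orbit of $0$ into intervals, so that $0$ becomes
$[0,\frac34]$ and $z$ remains the translation by $1$. Then $w$ moves the points of
$]\frac34,1[$ to the left. Since $w$ generates the stabilizer of $[0,\frac34]$, we may
choose its action there freely. We let it fix $\frac14$ and $\frac12$, move points to
the right on $]0,\frac14[$ and $]\frac12,\frac34[$, and move them to the left on
$]\frac14,\frac12[$.

After a conjugacy that commutes with $z$ and fixes $\frac14\Z$, the map $w$ is the
time-one map of a flow $\varphi^t$ commuting with the translation by $\frac12$. Setting
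$c(x)=\varphi^{1/2}(x)+\frac12$ extends the action to $G_1$.

Let $x_0=\frac18$. Then $x_0<wx_0<\frac14$ and $cx_0>\frac12$. For $s\in S$ we have
$sx_0>\frac34$, hence $c^{-1}sx_0>\frac14$. So every element of $P$ moves $x_0$ to the
right, and it moves $x_0$ beyond $\frac14$ unless it is a power of $w$. All the
assertions follow. $\hfill\square$

\vspace{0.4cm}

Now let $d\geq1$ be odd. Make $G_1$ act on $\Z/d\Z$ by letting $z$ act trivially, $u$
and $c$ by $i\mapsto i+1$, and $v$ by $i\mapsto-i$. The relation $c^2=[u,v]$ holds,
and $w$ acts by $i\mapsto i+2$, which is transitive. By Lemma \ref{index}, the
stabilizer $G_d$ of a point has a finitely generated positive cone, with $z$ cofinal.
We have $G_d=\pi_1(\Sigma)\times\langle z\rangle$, where $\Sigma$ is the unique closed
surface with $\chi(\Sigma)=-d$. By Lemma \ref{transfer}, $\pi_1(\Sigma)$ has an isolated
circular order. This proves one half of the Main Theorem.


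\section{An isolated order has a parabolic point}
\label{shape}

From here to the end of \S\ref{count}, $\Sigma=\HH/\Gamma$ is a closed hyperbolic
surface, possibly non-orientable, and $\Gamma$ has an isolated circular order. We let
$(G,\prec)$ be the associated central extension. By Lemma \ref{transfer}, $\prec$ is
isolated. The next proposition adapts arguments from \cite{MR,Ma}.

\begin{prop}
{\em The group $G$ has a minimal action on $\R$, with $z$ acting as the translation by
$1$, such that $\prec$ is based at $0$. The stabilizer of $0$ is generated by an element
$b\succ id$, and $by<y$ for every $y\neq0$ close enough to $0$.}
\end{prop}

\noindent{\bf Proof.} In the dynamical realization of $\prec$, the cofinal element $z$
has no fixed point, so $\Gamma$ acts on the circle $\R/\langle z\rangle$. Suppose that
there is a finite orbit. The subgroup of $G$ fixing its preimage pointwise is convex,
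and it is isomorphic to a finite-index subgroup of $\Gamma$. This would be a closed
hyperbolic surface group with an isolated ordering, which is impossible.

The action is therefore semiconjugate to a minimal one \cite{Gh}. We normalize the
latter so that $z$ is the translation by $1$ and the base point is sent to $0$. Then
$\prec$ is based at $0$. The stabilizer $C$ of $0$ is convex and embeds in $\Gamma$ with
infinite index, so it is free. Having an isolated ordering, it is trivial or infinite
cyclic. In the second case, let $b$ be its positive generator.

If the proposition fails, there are points $y_n\neq0$ tending to $0$ such that either
$C$ is trivial or $by_n\geq y_n$. Choose orderings based at $y_n$, with $b$ positive if
$C$ is nontrivial. They converge to $\prec$, hence equal it for large $n$. For such $n$,
$$\psi_n(t)=\sup\{gy_n: g0<t\}$$
defines a non-decreasing map $\R\to\R$ that commutes with $G$. By minimality it is
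nowhere locally constant and has dense image, so it is a homeomorphism. From
$\psi_n(0)\leq y_n\leq\psi_n(t)$ for $t>0$ we get $\psi_n(0)=y_n$. Thus $\psi_n$ is not
the identity, and by minimality again it has no fixed point.

Since $\psi_n(g0)=gy_n\to g0$ for all $g$, and $\psi_n$ commutes with $z$, the maps
$\psi_n$ tend uniformly to the identity. The fixed set of an element of $G$ is invariant
under all of them, so it is empty or all of $\R$. By H\"older's theorem, $[G,G]$ acts
trivially. Hence $[G,G]\subset C$, which is absurd. $\hfill\square$

\vspace{0.4cm}

We now blow up the orbit of $0$, keeping $z$ equal to the translation by $1$. The point
$0$ is replaced by the closure of an interval $\Theta=\,]\theta_-,\theta_+[$, on which
we let $b$ act by a smooth diffeomorphism that moves all points to the right. Using
affine maps to identify the inserted intervals, we make $G$ act on $G\Theta$ by smooth
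diffeomorphisms. This is the only action of $G$ on $\R$ that we keep. Fix
$x_0\in\Theta$ and put $K=\R\setminus G\Theta$. The following properties are immediate.

\vspace{0.1cm}

\noindent -- We have $p\prec q$ if and only if $px_0<qx_0$. The orbit $Gx_0$ accumulates
on each point of $K$ from both sides.

\vspace{0.1cm}

\noindent -- The translates of any open interval that meets $K$ cover $\R$.

\vspace{0.1cm}

\noindent -- The points $\theta_-$ and $\theta_+$ lie in different orbits, and both have
stabilizer $\langle b\rangle$. For $b$, the first is repelling and the second is
attracting.

\vspace{0.1cm}

The group $G$ also acts on $\HH$, through $\Gamma$. We denote by $\cA$ the axis of $b$.
The diagonal action on $\HH\times\R$ is free and properly discontinuous, and the
quotient $M$ is a circle bundle over $\Sigma$.


\section{Bending along walls}
\label{walls}

Fix a point $o\in\HH$. An element $p\in G$ now has two positions: $px_0$ in the line
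and $po$ in the plane. We will compare them by cutting $M$ along a strip and regluing.
This is a variant of the usual bending along a closed curve ({\em cf.} \cite{ABR,MW}).
The idea of sending the resulting error to infinity along a leaf is familiar from the
construction of laminations \cite{Li}.

\begin{defn}
Let $I$ be a bounded open interval, and let $W\subset\HH$ be a properly embedded line
made of finitely many geodesic segments and two rays contained in translates of $\cA$.
The pair $(W,I)$ is a {\em wall} if:

\vspace{0.1cm}

\noindent (W1) $W\times\bar I$ projects injectively to $M$; that is,
$g\bar I\cap\bar I=\emptyset$ whenever $g\neq id$ and $gW$ meets $W$.

\vspace{0.1cm}

\noindent (W2) For each $D>0$, the set $E_D=\{p\in G: px_0\in I,\ d(po,W)\leq D\}$ is
finite.
\end{defn}

These conditions do not depend on $o$. The union $GW$ is the preimage of a finite graph
in $\Sigma$, hence a locally finite graph, and we may assume that $o\notin GW$. We call
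the two sides of $W$ {\em left} and {\em right}, and we carry these names to $gW$ by
$g$. The lines $gW$ are always regarded as indexed by $g\in G$. Paths are taken
transverse to $GW$ and disjoint from its vertices.

\begin{prop}\label{oneside}
{\em If $(W,I)$ is a wall and $x\in I\cap K$, then there is an open interval $J\ni x$
such that all the points $po$ with $px_0\in J$ lie on the same side of $W$.}
\end{prop}

We first choose $J$. Let $E$ be a finite set of positive elements that determines
$\prec$. Take $D>\max_{e\in E}d(o,eo)$ so large that $E_Dx_0$ has points on both sides
of $x$, and let $J$ be the component of $\R\setminus E_Dx_0$ that contains $x$. Then
$\bar J\subset I$, and
\begin{equation}\label{far}
px_0\in gJ\quad\Longrightarrow\quad d(po,gW)>D.
\end{equation}

For $y\in\R$, let $\cW_y$ be the family of the lines $gW$ with $y\in gJ$. By (W1) they
are pairwise disjoint, and as they lie in $GW$ they form a locally finite family. We
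call the components of their complement the {\em $y$-regions}. An element $p$ is
{\em visible on the left} if $px_0\in J$ and $po$ lies in the $px_0$-region adjacent to
the left side of $W$. Visibility on the right is defined in the same way. The
proposition follows at once from the next two lemmas.

\begin{lem}
{\em There cannot be visible elements on both sides of $W$.}
\end{lem}

\noindent{\bf Proof.} Let $h$ be a homeomorphism of $\R$ that is the identity outside
$J$. To a crossing of $gW$ from right to left we attach $ghg^{-1}$, and to the opposite
crossing its inverse. An edge of $GW$ may lie on infinitely many lines $gW$, but by (W1)
the intervals $gJ$ are then disjoint. So each crossing of an edge determines a
homeomorphism of $\R$. We compose these homeomorphisms along paths.

The composition along a small loop around a vertex is trivial: the lines through the
vertex have disjoint intervals, and each is crossed once in each direction. Therefore
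the composition $T(\zeta',\zeta)$ along a path from $\zeta$ to $\zeta'$ depends only on
the endpoints. It satisfies $T(g\zeta',g\zeta)=g\,T(\zeta',\zeta)\,g^{-1}$, so
$$\rho(g)=T(o,go)\circ g$$
defines an action of $G$. Moreover, $T(\zeta',\zeta)$ fixes $y$ whenever $\zeta$ and
$\zeta'$ lie in the same $y$-region.

By (\ref{far}), for $e\in E$ the points $o$ and $eo$ lie in the same $ex_0$-region.
Hence $\rho(e)x_0=ex_0>x_0$, and any ordering based at $x_0$ for $\rho$ equals $\prec$.
Consequently, for every $\zeta\notin GW$,
\begin{equation}\label{mono}
p\prec q\quad\Longrightarrow\quad T(\zeta,po)(px_0)\leq T(\zeta,qo)(qx_0).
\end{equation}

Suppose that $p$ is visible on the left and $q$ on the right. Take $\zeta$ just to the
left of an edge of $W$. Then
$$T(\zeta,po)(px_0)=px_0,\qquad T(\zeta,qo)(qx_0)=h(qx_0).$$
The points $px_0$ and $qx_0$ of $J$ are distinct, so we may choose $h$ to carry $qx_0$
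strictly past $px_0$. This contradicts (\ref{mono}). $\hfill\square$

\begin{lem}
{\em If one side of $W$ contains a point $po$ with $px_0\in J$, then some element is
visible on that side.}
\end{lem}

\noindent{\bf Proof.} Say that the side is the left one, and assume that no element is
visible there. Call $gW$ {\em relevant} if $g\neq id$ and $gJ$ meets $J$. Relevant lines
are disjoint from $W$.

\vspace{0.2cm}

\noindent{\bf Claim.} Let $\gamma$ be a compact path that starts on $W$ and otherwise
lies to its left. If $gW$ is a relevant line met by $\gamma$ at the first moment it
meets one, then $gJ\supset J$.

\vspace{0.2cm}

Otherwise $J$ contains an endpoint $y=g\alpha x_0$ of $gJ$, where $\alpha\in E_D$. We
have $d(g\alpha o,gW)\leq D$, and by (\ref{far}) the closed ball of radius $D$ about
$g\alpha o$ misses all lines of $\cW_y$. So does $gW$, by (W1), because
$y\in g\bar J\setminus gJ$. Thus $g\alpha o$ and $gW$ lie in the same $y$-region. All
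lines of $\cW_y$ other than $W$ are relevant, so $\gamma$ meets none of them before it
reaches $gW$. This region is therefore adjacent to the left side of $W$. Hence $g\alpha$
is visible on the left, contrary to our assumption. The Claim is proved.

\vspace{0.2cm}

Among the $p$ with $px_0\in J$ and $po$ on the left, choose one for which the number $n$
of lines of $\cW_{px_0}$ separating $po$ from $W$ is least. By assumption, $n\geq1$. Join
$W$ to $po$ by a path that, after leaving $W$, crosses each of these $n$ lines once and
meets no other line of $\cW_{px_0}$. Let $gW$ be a first relevant line on this path, and
let $\gamma$ be the piece from $W$ to $gW$. By the Claim, $gJ\supset J$, so $gW$ is the
first of the $n$ lines.

The element $g^{-1}p$ sends $x_0$ into $J$, and only $n-1$ lines of its family separate
$g^{-1}po$ from $W$. By minimality, $g^{-1}po$ is on the right of $W$. So $po$ is on the
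right of $gW$, and $\gamma$ reaches $gW$ from the left.

We may then apply the Claim to the reverse of $g^{-1}\gamma$, which ends on the relevant
line $g^{-1}W$. It meets a line $kW$ with $k\neq id$ and $kJ\supset J$. Hence $\gamma$
meets $gkW$, and $gkJ\supset gJ\supset J\ni px_0$. The only lines of $\cW_{px_0}$ met by
$\gamma$ are $W$ and $gW$, so $gk=id$ and $gJ=J$. But the endpoints of $J$ lie in the
free orbit $Gx_0$. Thus $g=id$, a contradiction. $\hfill\square$


\section{The group traces a continuous curve}
\label{curve}

For $x\in K$, let $\Lambda_x\subset\partial\HH$ be the set of limits of sequences $p_no$
such that $p_nx_0\to x$. Any such sequence leaves every compact subset of $\HH$. So
$\Lambda_x$ is nonempty and closed, it does not depend on $o$, and
$\Lambda_{gx}=g\Lambda_x$.

\begin{prop}\label{point}
{\em For every $x\in K$, the set $\Lambda_x$ is a single point.}
\end{prop}

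\noindent{\bf Proof.} Assume that $\Lambda_x$ has at least two points. We will build a
wall $(W,I)$ with $x\in I$ such that both open arcs of $\partial\HH$ between the ends of
$W$ meet $\Lambda_x$. This contradicts Proposition \ref{oneside}.

The stabilizer $H$ of $x$ embeds in $\Gamma$ with infinite index. Thus $L=\HH/H$ is a
non-compact cover of $\Sigma$. It injects into $M$ as the image of $\HH\times\{x\}$.

\vspace{0.3cm}

\noindent{\bf Step I.} The ends of $W$.

\vspace{0.1cm}

One of the points $\theta_\pm$ is outside the orbit of $x$. We assume that it is
$\theta_+$; in the other case one replaces $b$ by $b^{-1}$ and works to the left of
$\theta_-$. Let $\sigma$ be a segment of $\cA$ going from a point to its image under
$b^{-1}$. The image of $\sigma\times\{\theta_+\}$ in $M$ is a closed curve $\mathcal C$
disjoint from $L$.

Let $Q\subset L$ be a compact set, to be specified in Step II. If the interval
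$N=[\theta_+,\theta_++\epsilon]$ is short enough, then the iterates $b^nN$ decrease to
$\{\theta_+\}$, and the image of $\sigma\times N$ in $M$ misses $Q$. By proper
discontinuity, we may also assume that
\begin{equation}\label{annulus}
g(\sigma\times N)\cap(\sigma\times N)\neq\emptyset\quad\Longrightarrow\quad
g\in\langle b\rangle.
\end{equation}
Choose disjoint open intervals $N_1,N_2$ that meet $K$ and lie in one fundamental domain
$]by,y[\,\subset N$. A {\em tail of type $i$} is a geodesic ray
$$R=\bigcup_{n\geq0}kb^{-n}\sigma,\qquad\mbox{where } k\in G \mbox{ and } k^{-1}x\in N_i.$$
Tails have the following three properties.

\vspace{0.1cm}

\noindent -- (i) Every point of $\HH$ is at uniformly bounded distance from the origin
of a tail of each type. Indeed, $\R$ is covered by the $\langle z\rangle$-translates of
finitely many intervals $k_jN_i$. Given $g\in G$, we have $g^{-1}x\in z^mk_jN_i$ for some
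$m$ and $j$, and we take $k=gz^mk_j$.

\vspace{0.1cm}

\noindent -- (ii) If $k^{-1}\bar I\subset N_i$, then $kb^{-n}\sigma\times\bar I$ projects
into the image of $\sigma\times b^nN$, which shrinks to $\mathcal C$. In particular,
tails project to proper rays of $L$ that miss $Q$.

\vspace{0.1cm}

\noindent -- (iii) Let $R_1,R_2$ be tails of types $1,2$, given by $k_1,k_2$, and suppose
that $k_i^{-1}\bar I\subset N_i$ for $i=1,2$. Then the sets $R_i\times\bar I$ inject
into $M$ with disjoint images. Indeed, if $g(R_i\times\bar I)$ meets $R_j\times\bar I$,
then $g=k_jb^mk_i^{-1}$ by (\ref{annulus}). So $b^mN_i$ meets $N_j$, which forces $m=0$,
$i=j$ and $g=id$.

\vspace{0.3cm}

\noindent{\bf Step II.} The line $W$.

\vspace{0.1cm}

Suppose first that $H$ is trivial, and fix $\xi\neq\xi'$ in $\Lambda_x$. Take for $Q$ a
large ball about $o$. Tails miss $Q$, so they have small visual diameter from $o$. By
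(i), there are tails $R_1,R_2$ of types $1,2$ that end in different components of
$\partial\HH\setminus\{\xi,\xi'\}$. They are disjoint by (iii). We obtain $W$ by joining
their origins with a simple piecewise geodesic arc that is otherwise disjoint from them.

Suppose now that $H$ is nontrivial. The set $\Lambda_x$ is closed, $H$-invariant, and has
at least two points. Hence it contains both fixed points of each nontrivial element of
$H$. The surface $L$ contains a simple closed geodesic $\delta$, for instance a shortest
closed geodesic. If $\delta$ bounds a compact subsurface, we replace it by a
non-separating simple closed geodesic of that subsurface. Then every component of
$L\setminus\delta$ is unbounded.

Take $Q=\delta$. By (i), (ii) and (iii), there are tails of types $1$ and $2$ that project
to disjoint, properly embedded rays in $L\setminus\delta$, lying on different sides of
$\delta$ if $\delta$ separates. Such rays do not disconnect the components of
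$L\setminus\delta$. So we can join their origins by a simple piecewise geodesic arc,
otherwise disjoint from them, that crosses $\delta$ exactly once. Let $W$ be a lift of
the resulting line. It crosses some lift $\tilde\delta$ of $\delta$ exactly once. Its
ends are not asymptotic to $\tilde\delta$, since they are proper in $L$. Therefore they
separate the two ends of $\tilde\delta$, which belong to $\Lambda_x$.

In both cases $W=R_1\cup W_0\cup R_2$, where $R_i$ is a tail of type $i$ given by some
$k_i$, the arc $W_0$ is compact, and $W\times\{x\}$ injects into $M$.

\vspace{0.3cm}

\noindent{\bf Step III.} The interval $I$.

\vspace{0.1cm}

Take $I\ni x$ so small that $k_i^{-1}\bar I\subset N_i$ and the image of
$W_0\times\bar I$ misses $\mathcal C$. By (ii), there is a compact arc
$W_1\supset W_0$ of $W$ such that $(W\setminus W_1)\times\bar I$ and $W_0\times\bar I$
have disjoint images. By proper discontinuity, $W_1\times\bar I$ injects into $M$ once
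$I$ is shrunk further. Together with (iii), this gives (W1).

For (W2), each compact part of $W$ contributes only finitely many elements to $E_D$.
Suppose that $px_0\in I$ and $d(po,k_ib^{-n}\sigma)\leq D$. Then $q=b^nk_i^{-1}p$
satisfies $d(qo,\sigma)\leq D$ and $qx_0\in b^nN$. The first condition confines $qx_0$ to
a fixed closed discrete subset of $\R$ that does not contain $\theta_+$. The second then
bounds $n$. Hence $E_D$ is finite. $\hfill\square$

\vspace{0.4cm}

We define an equivariant map $\Phi:\R\to\HH\cup\partial\HH$ as follows. For $x\in K$, we
let $\Phi(x)$ be the point of $\Lambda_x$. On $\Theta$, we let $\Phi$ be a
$\langle b\rangle$-equivariant diffeomorphism onto $\cA$, and we extend it to $G\Theta$
by equivariance.

\begin{lem}
{\em The map $\Phi$ is continuous.}
\end{lem}

\noindent{\bf Proof.} It suffices to consider a sequence $x_n\to x\in K$ lying either in
$K$ or in $G\Theta$. In the first case, choose $p_n$ such that $p_nx_0$ is within $1/n$
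of $x_n$ and $p_no$ is within $1/n$ of $\Phi(x_n)$ in the Euclidean metric of the disk.
In the second case, choose $p_n$ with $x_n\in[p_nx_0,p_nbx_0[$. Distinct intervals of
this form are disjoint, and each contains only finitely many $x_n$, so their lengths
tend to $0$. Moreover, $d(\Phi(x_n),p_no)$ is bounded. In both cases $p_nx_0\to x$. By
Proposition \ref{point} we get $p_no\to\Phi(x)$, and hence $\Phi(x_n)\to\Phi(x)$.
$\hfill\square$


\section{Counting circles modulo 2}
\label{count}

The next lemma is an instance of Pontryagin's framed cobordism construction, in the
spirit of Fuller's count of closed orbits \cite{Fu}.

\begin{lem}\label{parity}
{\em Let $\pi:M\to\Sigma$ be a smooth principal circle bundle, and let $X$ be a
continuous section of $V=\pi^*T\Sigma$ that is smooth near its zero set $\kappa$. Assume
that near $\kappa$ there is a smooth plane field $\mathcal H$, transverse to the fibers,
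such that $dX$ and $d\pi$ agree on $\mathcal H$ at each point of $\kappa$. Then $\kappa$
is a union of $r$ disjoint circles, where $r\equiv\chi(\Sigma)\pmod 2$.}
\end{lem}

\noindent{\bf Proof.} The section $X$ vanishes transversally, so $\kappa$ is a closed
$1$-manifold. We may smooth $X$ away from $\kappa$ without creating zeros. We may also
assume that $\mathcal H$ is defined on all of $M$ and transverse to the fibers. This
gives a splitting $TM=\R\oplus V$.

Let $X_0$ be the pull-back of a vector field on $\Sigma$ with $n$ zeros, all
non-degenerate. Then $n\equiv\chi(\Sigma)\pmod2$, and $X_0$ vanishes along $n$ fibers.
The zero set of a generic homotopy from $X_0$ to $X$, stationary near its ends, is a
compact surface $Z\subset M\times[0,1]$ with $n+r$ boundary circles. The differential of
the homotopy identifies the normal bundle of $Z$ with $V$, so that
$$TZ\oplus V\cong\R^2\oplus V.$$
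Add to both sides the pull-back of a bundle complementary to $T\Sigma$ in a trivial
bundle. We obtain a stable trivialization of $TZ$. In particular, $Z$ is orientable.

We claim that along each boundary circle this trivialization is homotopic to one that is
constant in the frame formed by the tangent and the inward normal. Along a fiber over a
zero of the vector field, all the data are constant. Along $\kappa$, use $\mathcal H$ as
a complement to $T\kappa$. By hypothesis, the isomorphism
$T\kappa\oplus V\to\R\oplus V$ is then block triangular and restricts to the identity
on $V$. It is therefore homotopic to the sum of a trivialization of $T\kappa$ and the
identity of $V$. The claim follows.

Thus the tangent-normal framing of $\partial Z$ extends stably over $Z$. The obstruction
to such an extension is the relative Euler number modulo $2$, so $\chi(Z)$ is even. For
a compact orientable surface, $\chi(Z)$ has the parity of the number of boundary
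circles. Hence $n+r$ is even. $\hfill\square$

\vspace{0.4cm}

To apply the lemma, we need a smooth structure on $M=(\HH\times\R)/G$. Choose a smooth,
compactly supported function $\phi\geq0$ on $\HH$ whose $\Gamma$-translates add up to
$1$, and a lift $\hat\gamma\in G$ of each $\gamma\in\Gamma$. Put
$$t(\zeta,x)=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}\zeta)\,\hat\gamma^{-1}(x).$$
For fixed $\zeta$, this is an increasing homeomorphism of $\R$ that commutes with the
unit translation. For $g\in G$, the difference $t(g\zeta,gx)-t(\zeta,x)$ is a smooth
function of $\zeta$ alone. So the coordinates $(\zeta,t)$ make $M$ a smooth principal
$\R/\Z$-bundle over $\Sigma$. Since $G$ acts smoothly on $G\Theta$, the coordinates
$(\zeta,x)$ are also smooth on $\HH\times G\Theta$.

Let $X(\zeta,x)\in T_\zeta\HH$ be the vector that points away from $\Phi(x)$ and has
length $\tanh d(\zeta,\Phi(x))$, this length being $1$ when $\Phi(x)\in\partial\HH$. As
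$\Phi$ is continuous and equivariant, $X$ descends to a continuous section of
$\pi^*T\Sigma$. It vanishes exactly when $x\in G\Theta$ and $\zeta=\Phi(x)$. Near such a
point $X$ is smooth, and at that point its derivative with respect to $\zeta$ is the
identity. So Lemma \ref{parity} applies, with $\mathcal H$ tangent to the level sets of
$x$. The zero set of $X$ in $M$ is the single circle $\Theta/\langle b\rangle$.
Therefore $\chi(\Sigma)$ is odd, and the Main Theorem is proved.


\section{A consequence and some questions}
\label{comments}

\noindent{\bf Locally rigid actions.} Finite lifts of Fuchsian actions have nonzero
Euler number. The following actions are therefore not semiconjugate to any of those
appearing in the theorem of Mann and Wolff.

\begin{prop}
{\em The fundamental group of every closed orientable surface of genus at least $2$ has
a locally rigid action on the circle with Euler number zero.}
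\end{prop}

\noindent{\bf Proof.} Such a group $\Gamma$ has finite index in
$\langle u,v,c:c^2=[u,v]\rangle$, so $H=\Gamma\times\langle z\rangle$ has finite index
in $G_1$. The action of Proposition \ref{action} induces an action of $\Gamma$ on
$\R/\Z$. It lifts to the line, so its Euler number is zero. A nearby action of $\Gamma$
lifts to a nearby action $\rho$ of $H$ on $\R$, in which $z$ is the translation by $1$.

Choose representatives $g_1,\ldots,g_m$ of $H\backslash G_1$, and define an
$H$-equivariant map $\psi:G_1\to\R$ by $\psi(hg_i)=\rho(h)(g_ix_0)$. If $\rho$ is close
enough to the original action, the finitely many inequalities $\psi(g_i)<\psi(g_is)$
hold, where $s$ runs over the generators of $P$. By equivariance, $\psi(g)<\psi(gs)$ for
all $g$ and $s$, so $\psi$ is increasing. Then $y\mapsto\sup\{\psi(g):gx_0<y\}$ is a
semiconjugacy. $\hfill\square$

\vspace{0.4cm}

For these actions, the intervals $g(\,]0,\frac14[\,)$ fall into an even number of
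$H$-orbits, and the proof uses a base point in each of them. A circular order on
$\Gamma$ has only one base point. This is why local rigidity does not produce an
isolated order here.

\vspace{0.4cm}

\noindent{\bf Finite generation.} The isolated orders of \S\ref{odd} lift to finitely
generated cones. We have shown that every isolated order yields a continuous curve
$\Phi$, but we have not tried to extract generators from it.

\vspace{0.3cm}

\noindent{\bf Question.} Does every isolated circular order on a closed surface group
lift to an ordering with a finitely generated positive cone?

\vspace{0.4cm}

\noindent{\bf Orbifolds.} The Hecke groups themselves have torsion, whereas the count
of \S\ref{count} was made for surfaces. It would be interesting to know what a cone
point contributes to it.

\vspace{0.3cm}

\noindent{\bf Problem.} Determine which closed hyperbolic $2$-orbifold groups admit an
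isolated circular order.


\begin{small}
\begin{thebibliography}{99}

\bibitem{ABR} J. Alonso, J. Brum \& C. Rivas. Orderings and flexibility of some
subgroups of $\mathrm{Homeo}_+(\R)$. {\em J. London Math. Soc.} {\bf 95} (2017).

\bibitem{BS} H. Baik \& E. Samperton. Spaces of invariant circular orders of groups.
{\em Groups Geom. Dyn.} {\bf 12} (2018).

\bibitem{DNR} B. Deroin, A. Navas \& C. Rivas. {\em Groups, Orders, and Dynamics.}
arXiv:1408.5805.

\bibitem{DD} T. Dubrovina \& N. Dubrovin. On braid groups. {\em Sb. Math.} {\bf 192}
(2001).

\bibitem{Fu} F. B. Fuller. An index of fixed point type for periodic orbits.
{\em Amer. J. Math.} {\bf 89} (1967).

\bibitem{Gh} \'E. Ghys. Groups acting on the circle. {\em Enseign. Math.} {\bf 47}
(2001).

\bibitem{It} T. Ito. Isolated orderings on amalgamated free products.
{\em Groups Geom. Dyn.} {\bf 11} (2017). arXiv:1405.1163.

\bibitem{Li} T. Li. Laminar branched surfaces in 3-manifolds. {\em Geom. Topol.}
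{\bf 6} (2002).

\bibitem{MMRT} D. Malicet, K. Mann, C. Rivas \& M. Triestino. Ping-pong configurations
and circular orders on free groups. {\em Groups Geom. Dyn.} {\bf 13} (2019).

\bibitem{MR} K. Mann \& C. Rivas. Group orderings, dynamics, and rigidity.
{\em Ann. Inst. Fourier} {\bf 68} (2018).

\bibitem{MW} K. Mann \& M. Wolff. Rigidity and geometricity for surface group actions
on the circle. {\em Geom. Topol.} {\bf 28} (2024).

\bibitem{Ma} S. Matsumoto. Dynamics of isolated left orders. {\em J. Math. Soc. Japan}
{\bf 72} (2020).

\bibitem{Na} A. Navas. A remarkable family of left-ordered groups: central extensions
of Hecke groups. {\em J. Algebra} {\bf 328} (2011).

\bibitem{Ri} C. Rivas. Left-orderings on free products of groups. {\em J. Algebra}
{\bf 350} (2012).

\bibitem{Su1} H. L. Su. Formal language convexity in left-orderable groups.
arXiv:1905.13001.

\bibitem{Su2} H. L. Su. Finitely generated positive cones in $F_n\times\Z$.
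arXiv:2608.31103.

\bibitem{Zh} S. D. Zheleva. Cyclically ordered groups. {\em Siberian Math. J.}
{\bf 17} (1976).

\end{thebibliography}
\end{small}

\end{document}
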